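\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Mixed local and nonlocal parabolic systems]{Sharp Calder\'on--Zygmund estimates for mixed local and nonlocal parabolic systems with measurable kernels}
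\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Calder\'on--Zygmund estimates for parabolic systems driven by the sum of a $p$-Laplacian, $p>2n/(n+2)$, and an $s$-fractional $q$-Laplacian whose kernel is only measurable in space and time. The estimates hold for every exponent $\gamma>p$, in the interior and up to the parabolic boundary of Reifenberg flat domains. The local coefficient is measurable in time and has small mean oscillation in space. The result covers all weak solutions if $q\le p$, bounded ones if $sq<p$, and continuous ones if $sq\le p$. The nonlocal tail is only required to belong to $L^{2\gamma/(\gamma+p)}$ in time. Two counterexamples show that neither this exponent nor the range $sq\le p$ can be improved, in any dimension.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is about the spatial gradient of weak solutions to parabolic systems modelled on
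\begin{equation}\label{model}
\partial_tu-\dv(|Du|^{p-2}Du)+(-\Delta_q)^su=-\dv(|F|^{p-2}F)\quad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is bounded and open, $u$ takes values in $\R^N$, $N\ge1$, and
\begin{equation}\label{exps}
0<s<1<q<\infty,\qquad \frac{2n}{n+2}<p<\infty .
\end{equation}
Such systems describe a nonlinear diffusion that acts both between neighbouring points and through long jumps. We let the jump kernel carry an arbitrary measurable coefficient, bounded between two positive constants, and ask when
\begin{equation}\label{CZ}
F\in L^\gamma\quad\Longrightarrow\quad Du\in L^\gamma,\qquad \gamma>p .
\end{equation}
There are two possible obstructions. The rough nonlocal operator may dominate the local one at small scales, and distant values of $u$ may inject oscillations during very short times. We find the exact threshold for each of them.

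\subsection{State of the Art}
For the parabolic $p$-Laplace system, Kinnunen and Lewis \cite{KL} obtained a small gain of integrability, and Acerbi and Mingione \cite{AM} proved \eqref{CZ} for all $\gamma>p$. Global versions are due to B\"ogelein \cite{Bo} and to Byun, Ok and Ryu \cite{BOR}. Right-hand sides in non-divergence form are treated in \cite{ABDM,AnM}.

For stationary mixed problems, De Filippis and Mingione \cite{DFM} proved H\"older continuity of the gradient when $sq<p$. In the same range, Byun, Kumar and Lee \cite{BKL} established \eqref{CZ} up to the boundary of Reifenberg flat domains. Both papers allow measurable kernels and work with bounded solutions if $q>p$. Biswas and Topp \cite{BT} reached $sq\ge p$ for translation invariant kernels and bounded sources, and Antonini and Baroni \cite{AB} studied partial regularity for systems. A Meyers type example for purely nonlocal equations is given in \cite{BDKL}.

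Less is known for the evolution problem. Gradient H\"older continuity was obtained in \cite{APT} for $p=q$ and in \cite{Das} for linear equations. Byun, Kim and Kumar \cite{BKK} proved gradient estimates with measure data for operators of linear growth. The work closest to ours is that of Nakamura \cite{Na}, on the self-improving property of the gradient. To our knowledge, \eqref{CZ} with arbitrary $\gamma$ has remained open for degenerate and singular mixed parabolic equations, even for \eqref{model} with $p=q$ and $N=1$. The search for optimal time integrability of tails goes back, at the level of the solution itself, to Kassmann and Weidner \cite{KW}.

\subsection{Overview of Analytic Tools}
We start from the idea of \cite{BKL}. There the nonlocal term is split over dyadic annuli, each annulus is estimated by an average of the gradient, and the sum is absorbed as a lower order term in an exit-time argument. This cannot be repeated directly in the parabolic setting. The exit-time condition controls cylinders that grow in both space and time, whereas all the annuli live on the time interval of the smallest cylinder.

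We therefore carry out the splitting on each time slice, before any covering. The short-range part of the operator is written as the divergence of a flux, by a formula that goes back to Noll \cite{No}. We sum the annuli in the manner of Hedberg \cite{He}, and bound the flux pointwise by a small multiple of a spatial maximal function of $Du$. This also reaches the endpoint $sq=p$.

The long-range part is not put in divergence form. On an intrinsic cylinder with time interval $I$, it matters only through $|I|^{-1/2}\int_I\cT\,dt$, where $\cT$ is the tail. So it enters the covering argument of \cite{AM} through a fractional maximal function in time, which yields the optimal exponent. The comparison step uses compactness, in the spirit of \cite{CP,BW}.

The counterexample for $sq>p$ is a cascade in which the kernel transfers an oscillation to ever finer scales with little loss of amplitude. Passing from one frequency to the next by means of rough coefficients is a device familiar from Miller's work \cite{Mi} on unique continuation. Here we prescribe the solution and obtain the kernel from a transport plan.

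\subsection{Assumptions and Main Results}
Write $J_p(\xi)=|\xi|^{p-2}\xi$. We consider
\begin{equation}\label{eq}
\partial_tu-\dv\big(a(x,t)J_p(Du)\big)+\cL u=-\dv J_p(F)\quad\text{in }\Omega_T,
\end{equation}
where $\cL u(x,t)=\mathrm{P.V.}\int_{\R^n}J_q(u(x,t)-u(y,t))K(x,y,t)\,dy$. The function $a$ on $\R^{n+1}$ and the kernel $K$ are measurable, $K$ is symmetric in $(x,y)$, and
\begin{equation}\label{struct}
\Lambda^{-1}\le a\le\Lambda,\qquad \Lambda^{-1}\le K(x,y,t)|x-y|^{n+sq}\le\Lambda .
\end{equation}
Conditions \eqref{exps} and \eqref{struct} are in force throughout, and $\data=\{n,N,s,p,q,\Lambda\}$. We set
\begin{align*}
\cT(u)(t)&=\int_{\R^n}\frac{|u(y,t)|^{q-1}}{(1+|y|)^{n+sq}}\,dy,\\
\langle\cL u(t),\vp\rangle&=\frac12\iint_{\R^{2n}}J_q(u(x,t)-u(y,t))\cdot(\vp(x)-\vp(y))K(x,y,t)\,dx\,dy .
\end{align*}
Given $F\in L^p_\loc(\Omega_T)$, a \emph{local weak solution} is a map $u$ on $\R^n\times(0,T)$ that belongs locally in $\Omega_T$ to $L^\infty_tL^2_x\cap L^p_tW^{1,p}_x\cap L^q_tW^{s,q}_x$, has $\cT(u)\in L^1_\loc(0,T)$, and satisfies
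\[
\int_{\Omega_T}\big(-u\cdot\partial_t\vp+(aJ_p(Du)-J_p(F)):D\vp\big)\,dx\,dt+\int_0^T\langle\cL u(t),\vp(t)\rangle\,dt=0
\]
for all $\vp\in C_c^\infty(\Omega_T;\R^N)$.

Let $D\subset\R^n$ be bounded and open, and let $I$ be an interval. If $q>p$, put
\[
\alpha_*=\frac{sq-p}{q-p}<s,\qquad
\omega(\rho)=\esssup_{t\in I,\ x,y\in D,\ |x-y|<\rho}\frac{|u(x,t)-u(y,t)|}{|x-y|^{\alpha_*}} .
\]
We denote by $\X(D\times I)$ the set of $u\in L^\infty(I;L^2(D))\cap L^p(I;W^{1,p}(D))$ which, in case $q>p$, are also bounded and satisfy $\omega(\rho)\to0$ as $\rho\to0$. Thus a local weak solution lies in $\X_\loc(\Omega_T)$
\begin{itemize}
\item always, if $q\le p$;
\item when it is locally bounded, if $sq<p<q$;
\item when it is continuous, if $sq=p$;
\item when it is locally bounded and locally $C^\alpha$ in $x$, uniformly in $t$, with $\alpha>\alpha_*$, if $sq>p$.
\end{itemize}
We also set $\cN(u;D\times I)=1+\|u\|_{L^\infty(I;L^2(D))}$ if $q\le p$, and $\cN(u;D\times I)=1+\|u\|_{L^\infty(D\times I)}^{(q-1)/(p-1)}$ if $q>p$. Finally,
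\begin{equation}\label{mu}
\mu=\mu(\gamma)=\frac{2\gamma}{\gamma+p}\in(1,2),\qquad \frac pd=\min\Big\{2,\frac{p(n+2)-2n}{2}\Big\}.
\end{equation}
The number $d\ge1$ is the usual scaling deficit of \cite{AM}.

\subsubsection{\textbf{Interior case}}
We write $Q_r=Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$.

\begin{definition}
The coefficient $a$ is \emph{$(\delta,r_*)$-vanishing} if $\fint_B|a(x,t)-(a(\cdot,t))_B|\,dx\le\delta$ for a.e.\ $t$ and all balls $B$ of radius at most $r_*$.
\end{definition}

\begin{theorem}\label{thm:int}
For every $\gamma>p$ there is $\delta=\delta(n,N,p,\Lambda,\gamma)>0$ with the following property. Let $a$ be $(\delta,r_*)$-vanishing for some $r_*>0$, and let $u\in\X_\loc(\Omega_T)$ be a local weak solution of \eqref{eq}. If
\[
F\in L^\gamma_\loc(\Omega_T)\qquad\text{and}\qquad \cT(u)\in L^{\mu}_\loc(0,T),
\]
then $Du\in L^\gamma_\loc(\Omega_T)$. More precisely, if $Q_{2R}\subset D\times I\Subset\Omega_T$ and $R\le R_*$, then
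\[
\|Du\|_{L^\gamma(Q_R)}\le c\Big(\cN(u;Q_{2R})+\|Du\|_{L^p(Q_{2R})}+\|F\|_{L^\gamma(Q_{2R})}+\|\cT(u)\|^{2/p}_{L^\mu(t_0-4R^2,t_0)}\Big)^d
\]
with $c=c(\data,\gamma,\Omega,R)$. The radius $R_*>0$ depends only on $\data$, $\gamma$, $r_*$ and, if $q>p$, on $\omega$.

There is $\gamma_0=\gamma_0(n,N,p,\Lambda)>p$ such that for $\gamma\le\gamma_0$ the vanishing condition on $a$ can be dropped.
\end{theorem}

\subsubsection{\textbf{Boundary case}}
Let $\Omega\Subset\Omega'$ with $\Omega'$ bounded and open, and let $g$ be a map on $\R^n\times(0,T)$ that lies in $L^\infty(0,T;L^2(\Omega'))\cap L^p(0,T;W^{1,p}(\Omega'))$. A local weak solution $u$ \emph{takes the datum $g$} if $u-g\in L^p(0,T;W^{1,p}_0(\Omega))$, $u=g$ a.e.\ in $(\R^n\setminus\Omega)\times(0,T)$, and $\|(u-g)(t)\|_{L^2(\Omega)}$ has essential limit $0$ as $t\downarrow0$.

\begin{definition}
An open set $U$ is \emph{$(\delta,r_*)$-Reifenberg flat} if for all $y\in\partial U$ and $r\le r_*$ there is a unit vector $e$ with
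\[
B_r(y)\cap\{(x-y)\cdot e>\delta r\}\subset U\cap B_r(y)\subset\{(x-y)\cdot e>-\delta r\}.
\]
\end{definition}

\begin{theorem}\label{thm:bd}
For every $\gamma>p$ there is $\delta=\delta(n,N,p,\Lambda,\gamma)>0$ with the following property. Let $a$ be $(\delta,r_*)$-vanishing and let $\Omega$ be $(\delta,r_*)$-Reifenberg flat. Let $u\in\X(\Omega'_T)$ be a local weak solution of \eqref{eq} that takes the datum $g$. Assume that $\partial_tg=\dv J_p(H)$ in $\Omega_T$ and
\[
F,H\in L^\gamma(\Omega_T),\qquad Dg\in L^\gamma(\Omega'_T),\qquad \cT(g)\in L^\mu(0,T).
\]
Then $Du\in L^\gamma(\Omega_T)$. Its norm is bounded in terms of these four norms, $\data$, $\gamma$, $r_*$, $\Omega$, $\Omega'$, $T$, $\|Du\|_{L^p(\Omega_T)}$, $\cN(u;\Omega'_T)$ and, if $q>p$, $\omega$. For $\gamma\le\gamma_0$ the vanishing condition on $a$ can be dropped.
\end{theorem}

\subsubsection{\textbf{Sharpness}}
Both obstructions already occur for scalar homogeneous equations.

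\begin{theorem}\label{thm:sharp}
Let $N=1$, $a\equiv1$ and $F\equiv0$.
\begin{itemize}
\item[(i)] Let $sq>p$ and $0<\alpha\le\alpha_*$. There are $\Lambda$, $T$, a kernel satisfying \eqref{struct}, and a bounded continuous function $u$ on $\R^n\times(0,T)$ with the following properties. It is $C^\alpha$ in $x$ uniformly in $t$, it is a local weak solution of \eqref{eq} for every $\Omega$, and
\[
Du\notin L^\gamma_\loc(\Omega_T)\quad\text{for all }\gamma\ge\frac{sq-\alpha(q-2)}{1-\alpha}.
\]
\item[(ii)] Let $sq\le p<\gamma$ and $\Omega=B_1$. There are $\Lambda$, $T$, a kernel satisfying \eqref{struct}, and a local weak solution $u$, continuous in $\Omega_T$, such that $\cT(u)\in L^{\tilde\mu}(0,T)$ for every $\tilde\mu<\mu(\gamma)$, but $Du\notin L^\gamma_\loc(\Omega_T)$.
\end{itemize}
\end{theorem}

\begin{remark}
For continuous solutions with bounded tails, \eqref{CZ} therefore holds locally, for all $\gamma>p$ and all measurable kernels, \emph{if and only if} $sq\le p$. When $sq>p$, the choice $\alpha=\alpha_*$ shows that $\omega(\rho)\to0$ cannot be weakened to boundedness of $\omega$.

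Stationary solutions behave differently. If $p>n$, Morrey's inequality places them in $\X_\loc$ as soon as $\alpha_*<1-n/p$, so they satisfy \eqref{CZ} for some exponents with $sq>p$. By part (i), there is no such gain in the parabolic case.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{thm:int} and \ref{thm:bd} use only the upper bound on $|K|$. We do not decide whether boundedness suffices when $sq=p$, nor whether the condition on $\omega$ is superfluous for regular kernels. Our local operator has Uhlenbeck structure, so the more general scalar nonlinearities of \cite{BKL} are not covered.
\end{remark}

Section \ref{s2} collects auxiliary facts. Section \ref{s3} decomposes the nonlocal term, and Section \ref{s4} proves a gradient estimate for the resulting local system. Theorems \ref{thm:int} and \ref{thm:bd} are proved in Section \ref{s5}, and Theorem \ref{thm:sharp} in Section \ref{s6}.

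\section{Preliminaries}\label{s2}

The letter $c$ denotes a constant that may change from line to line, $(v)_B$ is the mean of $v$ over $B$, and $p'=p/(p-1)$. We fix
\[
\vartheta=\min\{1,p-1\},\qquad \ell=\max\{1,p-\tfrac12\}\in(p-1,p).
\]
We shall use the elementary inequality
\begin{equation}\label{Jp}
|J_p(\xi+\zeta)-J_p(\xi)|\le c(p)(|\xi|+|\zeta|)^{p-1-\vartheta}|\zeta|^\vartheta .
\end{equation}
For $\gamma>p$, $k>0$ and $y\ge0$, let $\Phi_k(y)=y^p\min\{y,k\}^{\gamma-p}$. Then $\Phi_k(y)\le\min\{y^\gamma,k^{\gamma-p}y^p\}$ and
\begin{equation}\label{Phi}
\Phi_k(\theta y)\le\max\{\theta^p,\theta^\gamma\}\Phi_k(y),\qquad \Phi_k(y+y')\le2^\gamma(\Phi_k(y)+\Phi_k(y')).
\end{equation}

\begin{lemma}\label{lem:max}
Let $M$ be the Hardy--Littlewood maximal operator on $\R^n$ and let $v\ge0$. Then $\int\Phi_k\big(M(v^\ell)^{1/\ell}\big)\,dx\le c(n,p,\gamma)\int\Phi_k(v)\,dx$ for all $k>0$.
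\end{lemma}

\begin{proof}
The weak type inequality gives $|\{M(v^\ell)>\lambda^\ell\}|\le c\lambda^{-\ell}\int_{\{v>\lambda/2\}}v^\ell\,dx$. Multiply by $\Phi_k'(\lambda)\le\gamma\lambda^{p-1}\min\{\lambda,k\}^{\gamma-p}$, integrate in $\lambda$, and use $\ell<p$.
\end{proof}

For $\Theta\ge0$ on $\R$, let $\Theta^*(t)=\sup_{I\ni t}|I|^{-1/2}\int_I\Theta$, the supremum being taken over intervals. Since $\frac1\mu-\frac12=\frac p{2\gamma}$, the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{HLS}
\|\Theta^*\|_{L^{2\gamma/p}(\R)}\le c(p,\gamma)\|\Theta\|_{L^\mu(\R)} .
\end{equation}

\begin{lemma}[{See \cite[Chapter VIII]{DB}}]\label{lem:lip}
Let $p>2n/(n+2)$, and let $v\in L^\infty_tL^2_x\cap L^p_tW^{1,p}_x$ solve $\partial_tv=\dv J_p(Dv)$ in $B_1\times(t_1,t_2)$, with $\|Dv\|_{L^p}\le A$. Then $|Dv|\le c(n,N,p,A,\tau)$ a.e.\ in $B_{1/2}\times(t_1+\tau,t_2)$, for every $\tau>0$.
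\end{lemma}

\begin{lemma}[{See \cite[Lemma 6.1]{Gi}}]\label{lem:it}
Let $\phi\ge0$ be bounded on $[R,2R]$, and suppose that $\phi(r)\le\frac12\phi(r')+A(r'-r)^{-\beta}$ whenever $R\le r<r'\le2R$. Then $\phi(R)\le c(\beta)AR^{-\beta}$.
\end{lemma}

The next notion allows us to treat interior and boundary points together. The choice $U=\R^n$ is permitted, and this set is trivially Reifenberg flat.

\begin{definition}
Let $U\subset\R^n$ be open and let $Q=B\times I$ be a cylinder. A triple $(w,\sigma,b)$ is \emph{admissible in $Q$} if
\begin{itemize}
\item $w\in L^\infty(I;L^2(B))\cap L^p(I;W^{1,p}(B))$ vanishes a.e.\ outside $U\times I$, and $\zeta w(t)\in W^{1,p}_0(U)$ for a.e.\ $t$ and all $\zeta\in C_c^\infty(B)$;
\item $\sigma\in L^{p'}(Q)$ and $b\in L^{p'}(Q)+L^1(I;L^2(B))$;
\item $\partial_tw-\dv\sigma=b$ in the sense of distributions in $(B\cap U)\times I$.
\end{itemize}
\end{definition}

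Let $\eta$ be smooth and vanish near the parabolic boundary of $Q$. Then $\eta w\in L^p(I;W_0^{1,p}(B\cap U))$, and its time derivative lies in $L^{p'}_tW^{-1,p'}_x+L^1_tL^2_x$. By the usual chain rule, $\eta w\in C(\bar I;L^2)$, and for all $\tau\in\bar I$,
\begin{equation}\label{energy}
\frac12\int_B\eta^2|w|^2(\tau)\,dx+\int_{Q\cap\{t<\tau\}}\eta^2\sigma:Dw
=\int_{Q\cap\{t<\tau\}}\big(\eta\,\partial_t\eta\,|w|^2-2\eta\,\sigma:(w\otimes D\eta)+\eta^2b\cdot w\big).
\end{equation}

\section{Decomposition of the Nonlocal Term}\label{s3}

Set
\[
\ep(\rho)=\rho^{\frac{q(1-s)}{p-1}}\quad\text{if }q\le p,\qquad \ep(\rho)=\omega(\rho)^{\frac{q-p}{p-1}}\quad\text{if }q>p .
\]
For maps in $\X$, this function is nondecreasing and tends to $0$ as $\rho\to0$.

\begin{lemma}\label{lem:dec}
Let $r,\rho\in(0,1]$ and $B_r=B_r(x_0)$ with $x_0\in\overline\Omega$. Let $u\in\X(B_{r+\rho}\times I)$ with $\cT(u)\in L^1(I)$. On $B_r\times I$ define
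\[
\cM(x,t)=\sup_{0<\varrho\le\rho}\Big(\fint_{B_\varrho(x)}|Du(y,t)|^\ell\,dy\Big)^{1/\ell}.
\]
There are measurable maps $G$ and $b$ on $B_r\times I$ such that
\begin{equation}\label{dec}
\langle\cL u(t),\vp\rangle=\int_{B_r}\big(G:D\vp-b\cdot\vp\big)\,dx
\end{equation}
for a.e.\ $t$ and all $\vp\in C_c^\infty(B_r;\R^N)$, and
\begin{equation}\label{Gb}
|G|\le f_0^{p-1},\qquad |b|\le f_0^{p-1}+c_\Omega\,\rho^{-n-sq}\cT(u),\qquad f_0=c\big(\ep(\rho)\cM+\rho^{-\beta}\cN(u;B_{r+\rho}\times I)\big).
\end{equation}
Here $c$ and $\beta>0$ depend only on $\data$, while $c_\Omega$ depends also on $\Omega$.
\end{lemma}

\begin{proof}
We fix $t$ and omit it. Let $j(x,y)=J_q(u(x)-u(y))K(x,y)$, which is antisymmetric. For $x\in B_r$ put
\[
G(x)=\frac12\int_0^1\!\!\int_{|h|<\rho}j(x+(1-\theta)h,x-\theta h)\otimes h\,dh\,d\theta,\qquad b(x)=-\int_{|x-y|\ge\rho}j(x,y)\,dy .
\]
For pairs with $|x-y|<\rho$ we write $\vp(x)-\vp(y)=\int_0^1D\vp(y+\theta(x-y))(x-y)\,d\theta$. For the other pairs we use antisymmetry. Then \eqref{dec} follows from Fubini's theorem. Its use is justified by the estimates below, in which only $|j|$ enters, because $\cM\in L^p$.

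\textbf{Step 1}: \textit{Dyadic annuli}. Insert $u(x)$ between $u(x+(1-\theta)h)$ and $u(x-\theta h)$. In the two resulting integrals, take $(1-\theta)h$ and $-\theta h$ as new variables. This produces the integrable factors $(1-\theta)^{sq-1}$ and $\theta^{sq-1}$, so that
\begin{equation}\label{annuli}
|G(x)|\le c\int_{|h|<\rho}\frac{|u(x+h)-u(x)|^{q-1}}{|h|^{n+sq-1}}\,dh\le c\sum_{i=0}^\infty\rho_i^{1-sq}E_i,
\end{equation}
where $\rho_i=2^{-i}\rho$ and
\[
E_i=\rho_i^{-n}\int_{\rho_{i+1}\le|h|<\rho_i}|u(x+h)-u(x)|^{q-1}\,dh .
\]
At a Lebesgue point $x$, Poincar\'e's inequality and a telescoping sum give
\begin{equation}\label{poinc}
|u(x)-(u)_{B_\varrho(x)}|+\Big(\fint_{B_\varrho(x)}|u-u(x)|^\ell\,dy\Big)^{1/\ell}\le c\,\varrho\,\cM(x),\qquad \varrho\le\rho .
\end{equation}

\textbf{Step 2}: \textit{The flux}. If $q\le p$, then $q-1<\ell$ and $E_i\le c(\rho_i\cM)^{q-1}$. Hence
\[
|G|\le c\rho^{q(1-s)}\cM^{q-1}\le c\,(\ep(\rho)\cM+1)^{p-1}.
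\]
Let $q>p$ and write $\omega=\omega(\rho)$. We may assume $\omega\cM(x)>0$, since otherwise all $E_i$ vanish. On the $i$th annulus, $|u(x+h)-u(x)|\le c\,\omega\rho_i^{\alpha_*}$. Combining this with \eqref{poinc}, we get
\[
E_i\le c\,(\omega\rho_i^{\alpha_*})^{q-1}\min\{1,y_i^{\ell_1}\},\qquad y_i=\rho_i^{1-\alpha_*}\cM/\omega,\quad \ell_1=\min\{\ell,q-1\}>p-1 .
\]
By the definition of $\alpha_*$, we have $1-sq+\alpha_*(q-1)=-(p-1)(1-\alpha_*)$. Therefore
\[
|G|\le c\,\omega^{q-p}\cM^{p-1}\sum_{i=0}^\infty y_i^{1-p}\min\{1,y_i^{\ell_1}\}\le c\,(\ep(\rho)\cM)^{p-1},
\]
because $(y_i)$ is a geometric sequence with ratio $2^{\alpha_*-1}<1$.

\textbf{Step 3}: \textit{The long-range part}. If $|x-y|\ge\rho$, then $1+|y|\le(2+|x|)|x-y|/\rho$. Thus
\[
|b(x)|\le c\rho^{-sq}|u(x)|^{q-1}+c_\Omega\,\rho^{-n-sq}\cT(u).
\]
If $q>p$, the first term is at most $c\rho^{-sq}\cN^{p-1}$. If $q\le p$, we use \eqref{poinc} with $\varrho=\rho^{q/(q-1)}$ and find
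\[
\rho^{-sq}|u(x)|^{q-1}\le c\rho^{q(1-s)}\cM(x)^{q-1}+c\rho^{-sq-nq/2}\|u\|_{L^2(B_{r+\rho})}^{q-1}.
\]
This proves \eqref{Gb} with $\beta=(sq+nq/2)/(p-1)$.
\end{proof}

\section{Gradient Estimate for the Local System}\label{s4}

In this section constants depend only on $n,N,p,\Lambda$, unless more is indicated. The goal is the following estimate.

\begin{proposition}\label{prop:loc}
For every $\gamma>p$ there are $\delta>0$ and $c_1$, depending also on $\gamma$, with the following property. Let $U$ be $(\delta,r_*)$-Reifenberg flat, let $a$ be $(\delta,r_*)$-vanishing, and let $0<r_1<r_2\le\min\{1,r_*\}$. Let $(w,\sigma,b)$ be admissible in $Q_{r_2}$, and suppose that
\begin{equation}\label{defect}
|\sigma-aJ_p(Dw)|\le(|Dw|+f)^{p-1-\vartheta}f^\vartheta,\qquad |b|\le f^{p-1}+\Theta(t)
\end{equation}
for nonnegative $f\in L^p(Q_{r_2})$ and $\Theta\in L^\mu(\R)$. Then, for all $k>0$,
\begin{equation}\label{trunc}
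\int_{Q_{r_1}}\Phi_k(|Dw|)\le\frac14\int_{Q_{r_2}}\Phi_k(|Dw|)+c_1\int_{Q_{r_2}}\Phi_k(f)+c_1\Big(\frac{\mathcal E_0}{(r_2-r_1)^{n+2}}\Big)^{\gamma d/p},
\end{equation}
where $\mathcal E_0=1+\int_{Q_{r_2}}(|Dw|^p+f^p)+\|\Theta\|_{L^\mu}^2$. There is $\gamma_0>p$ such that for $\gamma\le\gamma_0$ the vanishing condition on $a$ is not needed.
\end{proposition}

\subsection{The Comparison Estimate}
Here all cylinders have their vertex at the origin.

\begin{lemma}\label{lem:cmp}
There is $c_0\ge1$ such that for every $\ep>0$ one can find $\delta>0$ with the following property. Let $U$ be $(\delta,12)$-Reifenberg flat, let $(w,\sigma,b_1+b_2)$ be admissible in $Q_8$, and suppose that
\begin{equation}\label{small}
\fint_{Q_8}|Dw|^p\le2,\qquad \|\sigma-aJ_p(Dw)\|_{L^{p'}(Q_8)}+\|b_1\|_{L^{p'}(Q_8)}+\|b_2\|_{L^1_tL^2_x(Q_8)}\le\delta .
\end{equation}
\begin{itemize}
\item[(a)] If $a$ is $(\delta,12)$-vanishing, then $\|Dw-E\|_{L^p(Q_1)}\le\ep$ for some map $E$ with $|E|\le c_0$.
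\item[(b)] If $\|Dw\|_{L^1(Q_3)}\le\delta$, then $\|Dw\|_{L^p(Q_1)}\le\ep$.
\end{itemize}
\end{lemma}

\begin{proof}
The constant $c_0$ is fixed in Step 3. Suppose that (a) or (b) fails for some $\ep$ along a sequence $(U_i,a_i,w_i,\sigma_i,b_i)$ with $\delta_i\to0$. We pass to subsequences freely.

If $U_i\cap B_4=\emptyset$, then $w_i=0$ in $Q_4$ and both conclusions hold. So two cases remain. In the first, $B_4\subset U_i$ for all $i$, and we put $P=\R^n$. In the second, there are points $y_i\in\partial U_i\cap B_4$. Let $e_i$ be the unit vector given by flatness in $B_{12}(y_i)\supset B_8$. We may assume $y_i\to y$ and $e_i\to e$, and we put $P=\{(x-y)\cdot e>0\}$. In both cases, for large $i$, a given compact subset of $B_4\cap P$ lies in $U_i$, and a given compact subset of $B_4\setminus\overline P$ does not meet $U_i$.

\textbf{Step 1}: \textit{Uniform bounds}. By \eqref{small}, $\sigma_i$ is bounded in $L^{p'}(Q_8)$. In the second case $w_i$ vanishes on $B_1(y_i-2e_i)\subset B_8$, so it is bounded in $L^p(Q_8)$ by Poincar\'e's inequality. In the first case, take $\zeta\in C_c^\infty(B_4)$ with $\int\zeta=1$. The equation bounds the total variation of $t\mapsto\int w_i(t)\zeta\,dx$. After subtracting a constant, $w_i$ is therefore bounded in $L^p(Q_4)$.

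Let $0\le\eta\le1$ vanish near the parabolic boundary of $Q_4$, with $\eta=1$ on $Q_3$. Put $Y=\sup_t\|\eta w_i(t)\|_{L^2}$. From \eqref{energy},
\begin{equation}\label{Y}
Y^2\le c+cY+2\int_{Q_4}\eta|\partial_t\eta||w_i|^2 .
\end{equation}
The parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DB} gives
\[
\|\eta w_i\|_{L^m}\le cY^{2/(n+2)},\qquad m=p(n+2)/n>\max\{p,2\}.
\]
If $p\ge2$, the integral in \eqref{Y} is bounded. If $p<2$, define $\theta\in(0,1)$ by $\frac12=\frac{1-\theta}p+\frac\theta m$. Choose $\eta$ to be a high power of a cut-off function, so that $\eta|\partial_t\eta|\le c\eta^{2\theta}$. The integral is then at most
\[
c\|w_i\|_{L^p(Q_4)}^{2(1-\theta)}\|\eta w_i\|_{L^m}^{2\theta}\le c(1+Y).
\]
In either case $Y\le c$. So $w_i$ is bounded in $L^\infty_tL^2_x(Q_3)\cap L^m(Q_3)$.

\textbf{Step 2}: \textit{Passage to the limit}. On each ball $B\Subset B_3\cap P$, the derivatives $\partial_tw_i$ are bounded in $L^1_t(W^{-1,p'}(B)+L^2(B))$ for large $i$. By \cite[Corollary 4]{Si}, $(w_i)$ is precompact in $L^p(B\times(-9,0))$. Together with the $L^m$ bound, this gives
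\[
w_i\to w\ \text{ in }L^p(Q_3)\cap L^2(Q_3),\qquad Dw_i\rightharpoonup Dw\ \text{ in }L^p(Q_3),\qquad \sigma_i\rightharpoonup\sigma\ \text{ in }L^{p'}(Q_3).
\]
The limit $w$ vanishes outside $P$, and $(w,\sigma,0)$ is admissible in $Q_3$ with $U=P$. The equations also show that $\int w_i(0)\cdot\zeta\,dx\to\int w(0)\cdot\zeta\,dx$ for all $\zeta\in C_c^\infty(B_3\cap P;\R^N)$.

Now let $\eta$ vanish near the parabolic boundary of $Q_3$, with $\eta=1$ on $Q_2$. Write \eqref{energy} with $\tau=0$ for $w_i$ and for $w$. The right-hand sides converge, and the term at time $0$ is weakly lower semicontinuous. Hence $\limsup\int\eta^2\sigma_i:Dw_i\le\int\eta^2\sigma:Dw$. By \eqref{small}, it follows that
\begin{equation}\label{minty}
\limsup_{i\to\infty}\int_{Q_3}\eta^2a_iJ_p(Dw_i):(Dw_i-Dw)\le0 .
\end{equation}
In the situation of (b) we have $Dw=0$. Then \eqref{minty} gives $Dw_i\to0$ in $L^p(Q_2)$, a contradiction.

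\textbf{Step 3}: \textit{Proof of} (a). Let $\bar a_i(t)=\fint_{B_3}a_i(x,t)\,dx$. We may assume $\bar a_i\to\bar a$ weakly$^*$, with $\Lambda^{-1}\le\bar a\le\Lambda$. Since $a_i-\bar a_i$ is bounded and tends to $0$ in measure, $(a_i-\bar a_i)J_p(Dw)\to0$ in $L^{p'}(Q_3)$. For every smooth matrix field $\Xi$ with compact support in $Q_3$,
\[
\int\bar a_i(t)\,\Xi:(Dw_i-Dw)=-\int\bar a_i(t)\dv\Xi\cdot(w_i-w)\to0 .
\]
Approximating $\eta^2J_p(Dw)$ in $L^{p'}$ by such fields, we obtain $\int\eta^2a_iJ_p(Dw):(Dw_i-Dw)\to0$. Subtract this from \eqref{minty}. By the strict monotonicity of $J_p$, we get $Dw_i\to Dw$ in $L^p(Q_2)$. Consequently $\sigma=\bar a(t)J_p(Dw)$ in $Q_2$.

Let $x\in B_1\cap P$. If $B_1(x)$ meets $\partial P$, extend $w|_P$ by odd reflection. The part of $B_1(x)$ outside $P$ is reflected into $B_1(x)$. So we obtain a solution of $\partial_tv=\bar a(t)\dv J_p(Dv)$ in $B_1(x)\times(-4,0)$ with $\|Dv\|_{L^p}\le c$. The change of time $t\mapsto\int_0^t\bar a$ removes the coefficient. Lemma \ref{lem:lip} now gives $|Dw|\le c_0$ in $Q_1$, with $c_0=c_0(n,N,p,\Lambda)$. Thus $E=Dw$ satisfies (a) for large $i$, a contradiction.
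\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}
Take $t_0=0$. Let $\ep\in(0,1)$, to be chosen below, and let $\delta$ be given by Lemma \ref{lem:cmp}. Let $\kappa\in(0,1)$, to be chosen in terms of $\delta$. On $\R^{n+1}$ define
\[
\phi=|Dw|\one_{Q_{r_2}},\qquad \psi=\big(f+(\Theta^*)^{2/p}\big)\one_{Q_{r_2}},\qquad \mathcal E=\int(\phi^p+\kappa^{-p}\psi^p).
\]
By \eqref{HLS},
\begin{equation}\label{psi}
\mathcal E\le c(\kappa,\gamma)\,\mathcal E_0,\qquad \int\Phi_k(\psi)\le c(\gamma)\int_{Q_{r_2}}\Phi_k(f)+c(\gamma)\,\mathcal E_0^{\gamma/p}.
\end{equation}

\textbf{Step 1}: \textit{Exit time}. Define $\lambda_0\ge1$ by
\[
\lambda_0^{p/d}=\Big(\frac{120}{r_2-r_1}\Big)^{n+2}\Big(1+\frac{\mathcal E}{|B_1|}\Big),
\]
and fix $\lambda\ge\lambda_0$. For $z=(x,t)$ put
\[
C_\varrho(z)=B_\varrho(x)\times(t-\lambda^{2-p}\varrho^2,t+\lambda^{2-p}\varrho^2),\qquad \Psi(z,\varrho)=\fint_{C_\varrho(z)}(\phi^p+\kappa^{-p}\psi^p).
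\]
These cylinders are the balls of a metric, so Vitali's covering lemma applies to them. If $\Psi(z,\varrho)\ge\lambda^p$, then $\varrho^{n+2}\lambda^2\le\mathcal E/|B_1|$. By the definition of $d$ in \eqref{mu}, this implies
\begin{equation}\label{size}
\max\{\varrho,\lambda^{(2-p)/2}\varrho\}\le(r_2-r_1)/120 .
\end{equation}
By Lebesgue's differentiation theorem, for a.e.\ $z\in Q_{r_1}$ with $\phi(z)>\lambda$ there is a radius $\varrho=\varrho_z$ such that
\begin{equation}\label{exit}
\Psi(z,\varrho)=\lambda^p,\qquad \Psi(z,\varrho')<\lambda^p\quad\text{for all }\varrho'>\varrho .
\end{equation}
We write $C=C_\varrho(z)$ and $\theta C=C_{\theta\varrho}(z)$.

\textbf{Step 2}: \textit{Rescaling}. For such a point $z=(x,t)$, let $r=10\varrho$ and $t^*=\min\{t+25\lambda^{2-p}\varrho^2,0\}$. Define
\[
\Pi(y,\tau)=(x+ry,\;t^*+\lambda^{2-p}r^2\tau).
\]
By \eqref{size}, we have $12r\le\min\{1,r_*\}$ and
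\[
5C\cap(\R^n\times(-\infty,0))\subset\Pi(Q_1),\qquad \Pi(Q_3)\subset30C,\qquad \Pi(Q_8)\subset80C\cap Q_{r_2}.
\]
Moreover $|\Pi(Q_8)|=\frac12|80C|$. The triple
\[
\tilde w=(\lambda r)^{-1}w\circ\Pi,\qquad \tilde\sigma=\lambda^{1-p}\sigma\circ\Pi,\qquad \tilde b=r\lambda^{1-p}b\circ\Pi
\]
is admissible in $Q_8$ with respect to $(U-x)/r$. Let $\tilde a=a\circ\Pi$ and $\tilde f=\lambda^{-1}f\circ\Pi$. By \eqref{exit}, $\fint_{Q_8}|D\tilde w|^p\le2$ and $\fint_{Q_8}\tilde f^p\le2\kappa^p$. So \eqref{defect} and H\"older's inequality give
\[
\|\tilde\sigma-\tilde aJ_p(D\tilde w)\|_{L^{p'}(Q_8)}\le c\kappa^\vartheta .
\]
We can split $\tilde b=b_1+b_2$ with $|b_1|\le\tilde f^{p-1}$ and $|b_2|\le r\lambda^{1-p}\Theta\circ\Pi$. Then $\|b_1\|_{L^{p'}}\le c\kappa^{p-1}$. Let $I$ be the time interval of $\Pi(Q_8)$, so that $|I|^{1/2}=8\lambda^{1-p/2}r$. We have $\inf_I(\Theta^*)^2\le\fint_{\Pi(Q_8)}\psi^p\le2\kappa^p\lambda^p$, and hence
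\[
\|b_2\|_{L^1_tL^2_x}\le\frac c{\lambda r}\int_I\Theta\,dt\le\frac{c|I|^{1/2}}{\lambda r}\inf_I\Theta^*\le c\kappa^{p/2}.
\]
We now fix $\kappa=\kappa(\delta)$ so small that \eqref{small} holds.

\textbf{Step 3}: \textit{Vanishing coefficients}. Let $A=2c_0$, and let $E$ be given by Lemma \ref{lem:cmp}(a). Where $|D\tilde w|>A$, we have $|D\tilde w|\le2|D\tilde w-E|$. Scaling back,
\[
\int_{5C\cap\{\phi>A\lambda\}}\phi^p\le c\,\ep^p\lambda^p|C| .
\]
Since $2\cdot4^{-p}\le\frac12$, the equality in \eqref{exit} gives
\[
\lambda^p|C|\le2\int_{C\cap\{\phi>\lambda/4\}}\phi^p+2\kappa^{-p}\int_{C\cap\{\psi>\kappa\lambda/4\}}\psi^p .
\]
Choose disjoint cylinders $C_j$ such that the $5C_j$ cover almost all of $Q_{r_1}\cap\{\phi>\lambda\}$. Summing over $j$, we find
\[
\int_{Q_{r_1}\cap\{\phi>A\lambda\}}\phi^p\le c\,\ep^p\Big(\int_{\{\phi>\lambda/4\}}\phi^p+\kappa^{-p}\int_{\{\psi>\kappa\lambda/4\}}\psi^p\Big).
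\]
Multiply by $(\gamma-p)\lambda^{\gamma-p-1}$ and integrate over $\lambda_0<\lambda<k/A$. Fubini's theorem gives
\begin{equation}\label{fub}
\int_{Q_{r_1}}\Phi_k(\phi)\le c\,(4A)^{\gamma-p}\ep^p\int\Phi_k(\phi)+c(\kappa,\gamma)\int\Phi_k(\psi)+(A\lambda_0)^{\gamma-p}\int\phi^p .
\end{equation}
This is trivially true also when $k\le A\lambda_0$. Choose $\ep=\ep(\gamma)$ so that the first coefficient is at most $\frac14$. As $\int\phi^p\le c\lambda_0^p$, estimate \eqref{trunc} follows from \eqref{psi}.

\textbf{Step 4}: \textit{Measurable coefficients}. Now choose $\ep$ with $\ep^p<10^{-n-2}|B_1|$. Then $\delta$ and $\kappa$ do not depend on $\gamma$. By \eqref{exit}, either $\fint_C\psi^p\ge\frac12\kappa^p\lambda^p$ or $\fint_C\phi^p\ge\frac12\lambda^p$. In the second case $\int_{Q_1}|D\tilde w|^p\ge10^{-n-2}|B_1|$. Lemma \ref{lem:cmp}(b) then forces $\int_{Q_3}|D\tilde w|>\delta$, and so $\lambda|C|\le c\int_{30C}\phi$. In both cases, for a small constant $\theta\in(0,1)$,
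\[
\lambda^p|C|\le c\lambda^{p-1}\int_{30C\cap\{\phi>\theta\lambda\}}\phi+c\int_{C\cap\{\psi>\theta\lambda\}}\psi^p .
\]
Choose cylinders $C_j$ such that the $30C_j$ are disjoint and the $150C_j$ cover almost all of $Q_{r_1}\cap\{\phi>\lambda\}$. By \eqref{exit}, $\int_{150C_j}\phi^p\le c\lambda^p|C_j|$. Hence
\[
\int_{Q_{r_1}\cap\{\phi>\lambda\}}\phi^p\le c\lambda^{p-1}\int_{\{\phi>\theta\lambda\}}\phi+c\int_{\{\psi>\theta\lambda\}}\psi^p .
\]
Let $\gamma\le p+1$. Multiply by $(\gamma-p)\lambda^{\gamma-p-1}$, integrate over $(\lambda_0,k)$, and use $\phi\min\{\phi,k\}^{\gamma-1}\le\Phi_k(\phi)$. We obtain \eqref{fub} with $A=1$ and with $c(\gamma-p)$ as the first coefficient, where $c$ does not depend on $\gamma$. This coefficient is at most $\frac14$ for $\gamma\le\gamma_0$, if $\gamma_0$ is close enough to $p$. \qed

\section{Interior and Global Gradient Estimates}\label{s5}

We consider two situations at once.
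\begin{itemize}
\item \emph{Interior}: $Q_{2R}\subset D\times I\Subset\Omega_T$, as in Theorem \ref{thm:int}. We set $U=\R^n$ and $g=0$, $H=0$.
\item \emph{Boundary}: the assumptions of Theorem \ref{thm:bd} hold, $x_0\in\overline\Omega$, $B_{2R}(x_0)\subset\Omega'$ and $0<t_0\le T$. We set $U=\Omega$, extend $u$ and $g$ by zero to $t<0$, and extend $F$ and $H$ by zero outside $\Omega_T$.
\end{itemize}
In both situations $w=u-g$, and $\delta$ and $\gamma_0$ are those of Proposition \ref{prop:loc}.

\begin{proposition}\label{prop:main}
Assume that $\cT(u)\in L^\mu(t_0-4R^2,t_0)$, and let
\[
\mathcal D=\cN(u;Q_{2R})+\|Dw\|_{L^p(Q_{2R})}+\big\||F|+|H|+|Dg|\big\|_{L^\gamma(Q_{2R})}+\|\cT(u)\|_{L^\mu(t_0-4R^2,t_0)}^{2/p}.
\]
There is $R_*>0$, depending on the same quantities as in Theorem \ref{thm:int}, such that for $R\le R_*$,
\[
\|Dw\|_{L^\gamma(Q_R)}\le c(\data,\gamma,\Omega,R)\,\mathcal D^d .
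\]
\end{proposition}

\begin{proof}
We first require $2R_*\le\min\{1,r_*\}$ and $\ep(R_*)\le1$. Let $R\le r_1<r_3\le2R$, and put $\rho=(r_3-r_1)/2$ and $r_2=r_1+\rho$. Apply Lemma \ref{lem:dec} with $r=r_2$ and $I=(t_0-r_2^2,t_0)$. By \eqref{eq} and \eqref{dec},
\[
\partial_tw-\dv\sigma=b,\qquad \sigma=aJ_p(Dw+Dg)-J_p(F)-J_p(H)+G,
\]
in the part of $Q_{r_2}$ where $x\in U$ and $t>0$. Set $\sigma=0$ and $b=0$ in the rest of $Q_{r_2}$. In the boundary situation, the equation persists across $t=0$. Indeed, multiply a test function by $\min\{t_+/\tau,1\}$, let $\tau\to0$, and use the initial condition.

Hence $(w,\sigma,b)$ is admissible in $Q_{r_2}$. By \eqref{Jp} and \eqref{Gb}, it satisfies \eqref{defect} with
\[
f=c(\data)\big(|F|+|H|+|Dg|+\ep(R)\cM+\rho^{-\beta}\cN(u;Q_{2R})\big),\qquad \Theta=c_\Omega\,\rho^{-n-sq}\cT(u)\one_I .
\]
On $Q_{r_2}$, the function $\cM$ involves only the values of $Du=Dw+Dg$ in $Q_{r_3}$. We apply Lemma \ref{lem:max} on each time slice and use \eqref{Phi}. This gives
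\[
c_1\int_{Q_{r_2}}\Phi_k(f)\le c_2\,\ep(R)^p\int_{Q_{r_3}}\Phi_k(|Dw|)+c\rho^{-\beta\gamma}\mathcal D^\gamma,\qquad c_2=c_2(\data,\gamma).
\]
The $L^{p/\ell}$ bound for the maximal operator gives $\mathcal E_0\le c\rho^{-\beta_1}\mathcal D^p$ with $\beta_1=\beta_1(\data)$.

Choose $R_*$ so that also $c_2\,\ep(R_*)^p\le\frac14$. Then \eqref{trunc} becomes
\[
\int_{Q_{r_1}}\Phi_k(|Dw|)\le\frac12\int_{Q_{r_3}}\Phi_k(|Dw|)+\frac{c\,\mathcal D^{\gamma d}}{(r_3-r_1)^{\beta_2}},
\]
where $c$ and $\beta_2$ do not depend on $k$, $r_1$ or $r_3$. The integrals are finite because $Dw\in L^p$. Apply Lemma \ref{lem:it} and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
This is Proposition \ref{prop:main} in the interior situation, together with a finite covering of compact subsets of $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bd}]
Finitely many cylinders $Q_R$ as in the boundary situation cover $\Omega_T$. By Proposition \ref{prop:main}, it is enough to bound $\cT(u)$ in $L^\mu(0,T)$. If $q>p$, this follows from $\cT(u)\le\cT(g)+c\|u\|^{q-1}_{L^\infty(\Omega_T)}$.

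If $q\le p$, Poincar\'e's inequality gives
\begin{equation}\label{tailu}
\cT(u)(t)\le c\,\cT(g)(t)+c\big(1+\|Dw(t)\|_{L^p(\Omega)}\big)^{p-1}.
\end{equation}
Let $p_0=p$ and $p_{i+1}=\min\{\gamma,p'p_i\}$. This sequence reaches $\gamma$ after finitely many steps. Let $\delta$ be the smallest of the constants that Proposition \ref{prop:loc} assigns to $p_1,p_2,\dots$. We have
\[
\mu(p_{i+1})\le\frac{p_{i+1}}p\le\frac{p_i}{p-1}\qquad\text{and}\qquad \mu(p_{i+1})\le\mu(\gamma).
\]
So, if $Dw\in L^{p_i}(\Omega_T)$, then \eqref{tailu} shows that $\cT(u)\in L^{\mu(p_{i+1})}(0,T)$. Proposition \ref{prop:main} then gives $Dw\in L^{p_{i+1}}(\Omega_T)$, with a bound. The theorem follows by induction.
\end{proof}

\section{Sharpness of the Assumptions}\label{s6}

In this section $\Delta_pv=\dv J_p(Dv)$, and $\cL_0$ is the operator with kernel $|x-y|^{-n-sq}$. A function of one real variable is regarded as a function of $x_1$ on $\R^n$. We write $v_+$ and $v_-$ for the positive and negative parts of $v$.

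\subsection{Two Auxiliary Lemmas}
Fix an integer $\nu\ge\max\{2,\frac1{p-1},\frac1{q-1}\}$ and an even function $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi^\nu=2$. Let $S(y)=-1+\int_{-\infty}^y\chi^\nu$. For an even integer $L\ge2$, let $W_0$ be the even $1$-periodic function that equals $S(16L(y+\frac14))$ on $[-\frac12,0]$. It is a smoothed square wave. Put
\[
W(y,\tau)=(1-\tau)W_0(y)+\tau W_0(Ly),\qquad 0\le\tau\le1 .
\]

\begin{lemma}\label{lem:prof}
For every $\tau$ we have $|W|\le1$, $\int_0^1W\,dy=0$ and $\int_0^1W_\pm\,dy\ge\frac18$. Moreover, $\Delta_pW$ and $\cL_0W$ are $1$-periodic functions of $x_1$ with mean zero, bounded uniformly in $\tau$.
\end{lemma}

\begin{proof}
The shift by $\frac12$ changes the sign of $W_0$ and preserves $W_0(L\,\cdot)$. So both functions have mean zero, and they are orthogonal. As $\int_0^1W_0^2\ge\frac12$, we get $\int_0^1W_\pm=\frac12\int_0^1|W|\ge\frac12\int_0^1W^2\ge\frac18$.

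The derivative of $W_0$ is supported in the intervals of radius $1/(16L)$ around the points $\frac14+\frac12\mathbb Z$. That of $W_0(L\,\cdot)$ is supported in the intervals of radius $1/(16L^2)$ around the odd multiples of $1/(4L)$. Since $L$ is even, any two of these intervals are at least $1/(8L)$ apart. Hence $W$ is monotone on every interval shorter than $1/(8L)$, and
\[
|W''|\le c|W'|^{1-1/\nu},
\]
where primes denote $y$-derivatives and $c$ does not depend on $\tau$. As $p-1\ge1/\nu$, the function $J_p(W')$ is Lipschitz. This proves the claim on $\Delta_pW$.

Let $|h|<1/(16L)$, and put $X=W(x_1+h_1)-W(x_1)$ and $Y=W(x_1)-W(x_1-h_1)$. Let $I$ be the interval of radius $|h_1|$ around $x_1$. By monotonicity, $|X|+|Y|=\int_I|W'|\le c|h|$. By H\"older's inequality,
\[
|X-Y|\le|h|\int_I|W''|\le c|h|^{1+1/\nu}(|X|+|Y|)^{1-1/\nu}.
\]
Since $q-1\ge1/\nu$, it follows that $|J_q(X)-J_q(Y)|\le c(|X|+|Y|)^{q-2}|X-Y|\le c|h|^q$. Thus
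\[
\cL_0W(x)=\frac12\int_{\R^n}\frac{J_q(Y)-J_q(X)}{|h|^{n+sq}}\,dh
\]
converges absolutely and uniformly. In particular it is bounded and represents $\cL_0W$ in the weak sense. Its mean is zero because $J_q(X)$ and $J_q(Y)$ are translates of each other.
\end{proof}

\begin{lemma}\label{lem:plan}
Let $W=W(\cdot,\tau)$ and $\mathsf c\ge200$. Let $Z$ be measurable and $1$-periodic, with mean zero and $|Z|\le3$. There is an antisymmetric function $j(x,y)$ on $\R^2$, $1$-periodic in each variable and bounded in terms of $\mathsf c$ alone, such that
\[
\int_0^1j(x,y)\,dy=\mathsf cW(x)+Z(x),
\]
and $j(x,y)>0$ only if $W(x)-W(y)\ge\frac1{64}$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\mathsf cW+Z$. Put $\mathcal R^1_\pm=\mathcal R_\pm\one_{\{\pm W\ge1/32\}}$ and $\mathcal R^0_\pm=\mathcal R_\pm-\mathcal R^1_\pm$. Let $m^1_\pm$ and $m^0_\pm$ be their integrals over $[0,1]$. Since $\mathcal R$ has mean zero, $m_+^1+m_+^0=m_-^1+m_-^0$. By Lemma \ref{lem:prof},
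\[
m^0_\pm\le\frac{\mathsf c}{32}+3<\frac{3\mathsf c}{32}-3\le m^1_\pm .
\]
So the function
\[
\Gamma(x,y)=\frac{\mathcal R^1_+(x)\mathcal R^0_-(y)}{m^1_+}+\frac{\mathcal R^0_+(x)\mathcal R^1_-(y)}{m^1_-}+\frac{m^1_+-m^0_-}{m^1_+m^1_-}\,\mathcal R^1_+(x)\mathcal R^1_-(y)
\]
is nonnegative and bounded. Its marginals are $\int_0^1\Gamma\,dy=\mathcal R_+(x)$ and $\int_0^1\Gamma\,dx=\mathcal R_-(y)$.

Where $\mathcal R_\pm>0$, we have $\pm W>-3/\mathsf c>-\frac1{64}$. Each of the three products also contains a factor supported in $\{\pm W\ge\frac1{32}\}$. Hence $\Gamma(x,y)>0$ implies $W(x)-W(y)\ge\frac1{64}$. Take $j(x,y)=\Gamma(x,y)-\Gamma(y,x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
Choose $L$ so large that $\mathsf c=\alpha\log L\ge200$. Let $V(y,\tau)=e^{-\mathsf c\tau}W(y,\tau)$, so that $V(y,1)=L^{-\alpha}V(Ly,0)$.

\textbf{Step 1}: \textit{One stage}. By Lemma \ref{lem:prof}, there is $\ep>0$ such that, for all $\theta\in[0,1]$ and $\tau\in[0,1]$, the function
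\[
Z=-\partial_\tau W+\ep e^{\mathsf c\tau}(\theta\Delta_pV-\cL_0V)
\]
has mean zero and satisfies $|Z|\le3$. Let $j$ be given by Lemma \ref{lem:plan}. By its explicit form, it is measurable in $\tau$ as well. Define
\[
K_\theta(x,y,\tau)=\frac1{|x-y|^{n+sq}}+\frac{e^{-\mathsf c\tau}j(x_1,y_1)}{\ep J_q(V(x_1,\tau)-V(y_1,\tau))}\,\one_{(-\frac12,\frac12)^n}(x-y),
\]
where the second term is $0$ if $j=0$. That term is symmetric, nonnegative and bounded, and it vanishes for $|x-y|\ge\sqrt n$. So $K_\theta$ satisfies \eqref{struct} with $\Lambda$ independent of $\theta$. The associated operator $\cL_{K_\theta}$ satisfies $\cL_{K_\theta}V=\cL_0V+\ep^{-1}e^{-\mathsf c\tau}(\mathsf cW+Z)$. By the choice of $Z$,
\begin{equation}\label{stage}
\ep^{-1}\partial_\tau V-\theta\Delta_pV+\cL_{K_\theta}V=0\quad\text{in }\R^n\times(0,1).
\end{equation}

\textbf{Step 2}: \textit{The cascade}. Put $m=sq-\alpha(q-2)$, which is positive since $\alpha<s$. For $i\ge0$ put
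\[
\theta_i=L^{i(p-sq+\alpha(q-p))},\qquad t_{i+1}=t_i+\ep L^{-im},\qquad t_0=0 .
\]
The assumption $\alpha\le\alpha_*$ says exactly that $\theta_i\le1$. Let $t_\infty=\lim t_i$ and $T=t_\infty+1$. For $t\in[t_i,t_{i+1})$ and $\tau=\ep^{-1}L^{im}(t-t_i)$, set
\[
u(x,t)=L^{-i\alpha}V(L^ix_1,\tau),\qquad K(x,y,t)=L^{i(n+sq)}K_{\theta_i}(L^ix,L^iy,\tau).
\]
For $t\ge t_\infty$, set $u=0$ and $K=|x-y|^{-n-sq}$. Then $K$ satisfies \eqref{struct}, and $u$ is bounded and continuous. On the $i$th stage,
\[
|u(x,t)-u(y,t)|\le cL^{-i\alpha}\min\{1,L^i|x-y|\}\le c|x-y|^\alpha .
\]
On that stage, $\partial_tu-\Delta_pu+\cL u$ equals $L^{i(m-\alpha)}$ times the left-hand side of \eqref{stage} with $\theta=\theta_i$. So it vanishes.

\textbf{Step 3}: \textit{Integrability}. For every ball $B$ and all large $i$,
\begin{gather*}
\int_{t_i}^{t_{i+1}}\!\!\int_B|Du|^\gamma\,dx\,dt\simeq L^{i((1-\alpha)\gamma-m)},\\
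\int_{t_i}^{t_{i+1}}\!\!\int_B\int_{\R^n}\frac{|u(x,t)-u(y,t)|^q}{|x-y|^{n+sq}}\,dy\,dx\,dt\le cL^{i((s-\alpha)q-m)}=cL^{-2i\alpha}.
\end{gather*}
Since $(1-\alpha)p-m\le-2\alpha$, both energies are locally finite. The weak formulation holds on $(0,t_i)$, with a term at time $t_i$ that tends to $0$ as $i\to\infty$. Hence $u$ is a local weak solution on $(0,T)$. The first line shows that $Du\notin L^\gamma$ near any point of $\R^n\times\{t_\infty\}$ when $\gamma\ge m/(1-\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
Take $W_0$ with $L=2$, and fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. For $i\ge0$ put
\[
\lambda_i=2^i,\qquad \rho_i=\lambda_i^{-(\gamma-p+2)/2},\qquad A_i=\lambda_i\rho_i=\lambda_i^{-(\gamma-p)/2},\qquad t_{i+1}=t_i+\lambda_i^{-\gamma},\quad t_0=0 .
\]
Let $t_\infty=\lim t_i$ and $T=t_\infty+1$. Define
\[
v(x,t)=A_i\,\zeta(\lambda_i^\gamma(t-t_i))\,W_0(x_1/\rho_i)\quad\text{for }t\in[t_i,t_{i+1}),
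\]
and $v=0$ for $t\ge t_\infty$. Then $v$ is continuous and $|v|\le1$.

We have $A_i^{q-p}\rho_i^{p-sq}\le1$. If $q>p$, both factors are at most $1$. If $q\le p$, the product equals $\lambda_i^{q-p}\rho_i^{q(1-s)}$. By Lemma \ref{lem:prof} and scaling, on the $i$th interval,
\[
|\partial_tv|+|\Delta_pv|+|\cL_0v|\le c\big(A_i\lambda_i^\gamma+A_i^{p-1}\rho_i^{-p}+A_i^{q-1}\rho_i^{-sq}\big)\le c\lambda_i^{(\gamma+p)/2}.
\]
On any fixed ball, the local and nonlocal energies of $v$ over this interval are at most $c\lambda_i^{p-\gamma}$, which is summable. The integral of $|Dv|^\gamma$ is comparable to $1$ for large $i$. So $Dv\notin L^\gamma_\loc(\Omega_T)$.

It remains to supply the missing force from outside. Let $B^\pm=B_1(\pm3e_1)$. For $x\in B_1$ put
\[
\mathcal R=\partial_tv-\Delta_pv+\cL_0v-\int_{B^+\cup B^-}\frac{J_q(v(x,t)-v(y,t))}{|x-y|^{n+sq}}\,dy .
\]
Define $h(t)^{q-1}=c_3\lambda_i^{(\gamma+p)/2}$ on $[t_i,t_{i+1})$, with $c_3$ so large that $h\ge4$ and $|\mathcal R|\le h^{q-1}$. Let $h=0$ for $t\ge t_\infty$, and set
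\[
u=v+h(t)(\one_{B^+}-\one_{B^-}).
\]
For $x\in B_1$ and $t<t_\infty$, the integrals $I_\pm=\int_{B^\pm}|u(x,t)-u(y,t)|^{q-1}\,dy$ are comparable to $h^{q-1}$. So the functions $k_\pm=(h^{q-1}+\mathcal R_\pm)/I_\pm$ lie between two positive constants. Let
\[
K(x,y,t)=K(y,x,t)=k_\pm(x,t)\quad\text{for }x\in B_1,\ y\in B^\pm,\ t<t_\infty,
\]
and let $K=|x-y|^{-n-sq}$ otherwise. This kernel satisfies \eqref{struct}. Since $u(x,t)-u(y,t)$ is negative for $y\in B^+$ and positive for $y\in B^-$,
\[
\partial_tu-\Delta_pu+\cL u=\mathcal R-k_+I_++k_-I_-=0\quad\text{in }B_1\times(0,t_\infty).
\]
Finally, $\cT(u)\le c(1+h^{q-1})$, and
\[
\int_0^Th^{(q-1)\tilde\mu}\,dt=c\sum_i\lambda_i^{\tilde\mu(\gamma+p)/2-\gamma}<\infty\qquad\text{for all }\tilde\mu<\mu(\gamma).
\]
This includes $\tilde\mu=1$. As $u=v\to0$ uniformly in $B_1$ when $t\uparrow t_\infty$, the function $u$ is a local weak solution in $B_1\times(0,T)$ with the required properties. \qed

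\begin{thebibliography}{99}

\bibitem{AM} E.~Acerbi and G.~Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. \textbf{136} (2007), 285--320.

\bibitem{APT} K.~Adimurthi, H.~Prasad, and V.~Tewary, \emph{Gradient regularity for mixed local-nonlocal quasilinear parabolic equations}, preprint (2023).

\bibitem{ABDM} P.~Andrade, V.~B\"ogelein, F.~Duzaar, and K.~Moring, \emph{Calder\'on-Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides}, arXiv:2604.21727 (2026).

\bibitem{AnM} P.~Andrade and K.~Moring, \emph{Calder\'on-Zygmund estimates for parabolic systems with $p$-growth and non-divergence data}, arXiv:2608.20070 (2026).

\bibitem{AB} C.~A. Antonini and P.~Baroni, \emph{Partial regularity for vectorial local-nonlocal problems}, arXiv:2607.15795 (2026).

\bibitem{BDKL} A.~Kh. Balci, L.~Diening, M.~Kassmann, and H.-S. Lee, \emph{Nonlocal Meyers' example}, arXiv:2505.07786 (2025).

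\bibitem{BT} A.~Biswas and E.~Topp, \emph{Interior $C^{1,\alpha}$ regularity of mixed local-nonlocal $(p,q)$-energy minimizers for $p\le sq$}, arXiv:2512.07481 (2025).

\bibitem{Bo} V.~B\"ogelein, \emph{Global Calder\'on--Zygmund theory for nonlinear parabolic systems}, Calc. Var. Partial Differential Equations \textbf{51} (2014), 555--596.

\bibitem{BKK} S.-S. Byun, K.~Kim, and D.~Kumar, \emph{Gradient estimates for mixed local and nonlocal parabolic problems with measure data}, J. Math. Anal. Appl. (2024).

\bibitem{BKL} S.-S. Byun, D.~Kumar, and H.-S. Lee, \emph{Global gradient estimates for the mixed local and nonlocal problems with measurable nonlinearities}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{BOR} S.-S. Byun, J.~Ok, and S.~Ryu, \emph{Global gradient estimates for general nonlinear parabolic equations in nonsmooth domains}, J. Differential Equations \textbf{254} (2013), 4290--4326.

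\bibitem{BW} S.-S. Byun and L.~Wang, \emph{Elliptic equations with BMO coefficients in Reifenberg domains}, Comm. Pure Appl. Math. \textbf{57} (2004), 1283--1310.

\bibitem{CP} L.~Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{Das} S.~Das, \emph{Gradient H\"older regularity in mixed local and nonlocal linear parabolic problem}, J. Math. Anal. Appl. (2024).

\bibitem{DFM} C.~De~Filippis and G.~Mingione, \emph{Gradient regularity in mixed local and nonlocal problems}, Math. Ann. \textbf{388} (2024), 261--328.

\bibitem{DB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{Gi} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, River Edge, 2003.

\bibitem{He} L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

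\bibitem{KW} M.~Kassmann and M.~Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. \textbf{173} (2024), 3413--3451.

\bibitem{KL} J.~Kinnunen and J.~L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. \textbf{102} (2000), 253--271.

\bibitem{Mi} K.~Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.

\bibitem{Na} K.~Nakamura, \emph{Gradient self-improvement for mixed local and nonlocal parabolic equations}, arXiv:2609.13722 (2026).

\bibitem{No} W.~Noll, \emph{Die Herleitung der Grundgleichungen der Thermomechanik der Kontinua aus der statistischen Mechanik}, J. Rational Mech. Anal. \textbf{4} (1955), 627--646.

\bibitem{Si} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

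\end{thebibliography}

\end{document}
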